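# Dependence between stationary processes is detectable unless it is phase locking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which kinds of dependence between two stationary processes can be detected from a single trajectory, with no mixing assumption. We construct one sequential test that ever rejects a true independence hypothesis with probability at most $\alpha$. It rejects almost surely under every ergodic law, except possibly those in which the two processes are conditionally independent given the Kronecker factor. For any fixed marginals, no valid test detects more at all levels, apart from a Haar-null set of laws. We obtain strongly consistent tests, also for random fields on amenable groups. Finally, we find the order of the optimal expected sample size at i.i.d. alternatives: validity under all stationary nulls costs an additive term of order $1/\alpha$.

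## 1. The problem and the results

We observe $(X_1,Y_1),(X_2,Y_2),\dots$ from a two-sided process with values in a product $\mathcal X\times\mathcal Y$ of standard Borel spaces. Functional time series are included. We want to decide whether the entire processes $X$ and $Y$ are independent. Let $T$ be the shift, and define three classes:

- $\mathcal E$: the jointly stationary ergodic laws.
- $\mathcal I$: the laws in $\mathcal E$ under which $X$ and $Y$ are independent.
- $\mathcal N$: all laws under which $X$ and $Y$ are independent and $Y$ is stationary. Here $X$ is arbitrary.

We write $\mu,\nu$ for the laws of $X,Y$. A number $\lambda$ is an *eigenvalue* of $\mu$ if $f\circ T=\lambda f$ for some nonzero $f\in L^2(\mu;\mathbb C)$. For ergodic $\mu,\nu$, the common eigenvalues form a countable subgroup $\Lambda=\Lambda(\mu,\nu)$ of the unit circle.

Tests $\varphi_n$ are *weakly consistent* on a class if the error probability tends to zero under each of its laws. They are *strongly consistent* if they almost surely make finitely many errors. A *sequential test of level $\alpha$* is a stopping time $\tau\ge1$, the time of rejection, with $P(\tau<\infty)\le\alpha$ under every null law.

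### Previous results

Most independence tests for time series assume quantitative weak dependence; see for example [6, 8]. Without it, the following is known.

- Ryabko [15, 16] proved that no test of level $\alpha$ is consistent against all of $\mathcal E\setminus\mathcal I$. He conjectured that no strongly consistent test exists on $\mathcal E$. Yao [18] proved this, and ruled out weak consistency too.
- Harris [7] and Yuan and Shou [21] gave shift tests that are valid on $\mathcal N$ at any fixed sample size.
- The best positive result is due to Yao and Zhou [20]. On the ergodic laws with $\Lambda=\{1\}$, they give a **weakly** consistent test that has level $\alpha$ **at each fixed sample size**. They also prove that, for each irrational frequency, no weakly consistent test separates $\mathcal I$ from the ergodic laws whose $\Lambda$ is generated by that frequency.

These results leave three questions.

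1. Are strong consistency and sequential validity possible, even for weakly mixing processes? For ergodic hypotheses, weak testability does not imply strong testability [19].
2. Which dependence can be detected when the processes share a frequency, as seasonal series do?
3. How many observations does validity under mere stationarity cost?

We answer all three.

### New results

Let $\mathcal K\subset L^2(\mu)$ be the closed span of the finite-dimensional shift-invariant subspaces. It is the $L^2$ space of a sub-$\sigma$-field, the *Kronecker factor* of $X$, and its complexification is the closed span of the eigenfunctions [5, 9].

Call $P\in\mathcal E$ **phase-locked** if $X$ and $Y$ are conditionally independent given this factor. Equivalently, $E[g(Y)\mid X]\in\mathcal K$ for all $g\in L^2(\nu)$, that is,

$$E_P[f(X)g(Y)]=0\qquad\text{for all } f\perp\mathcal K,\ g\in L^2(\nu).\tag{1}$$

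Let $\mathcal L$ be the set of phase-locked laws, so that $\mathcal I\subset\mathcal L$. Put $\mathcal D=\mathcal E\setminus\mathcal L$.

**Theorem 1 (a universal test).** There are statistics $0\le M_1\le M_2\le\cdots$, with $M_n$ a function of the first $n$ observations, whose limit $M_\infty$ satisfies:

**(a)** $E_PM_\infty\le1$ for every $P\in\mathcal N$.

**(b)** $M_\infty=\infty$ almost surely under every $P\in\mathcal D$.

Thus $\inf\{n:M_n\ge1/\alpha\}$ has level $\alpha$ on $\mathcal N$ and power one on $\mathcal D$. Moreover:

**(c)** For each $\alpha\in(0,1)$ there are deterministic tests $\varphi_n$ that are strongly consistent on $\mathcal I\cup\mathcal D$ and satisfy $P(\varphi_n=1\text{ for some }n)\le\alpha$ for all $P\in\mathcal N$.

The same statements hold for random fields indexed by any countable amenable group, observed on any increasing exhaustion by finite sets.

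The next theorem shows that $\mathcal L$ is the true obstruction. Let $\mathcal L(\mu,\nu)$ be the set of phase-locked laws with marginals $\mu,\nu$.

**Theorem 2 (sharpness).** Let $\mu,\nu$ be ergodic.

**(a)** A relative-phase map identifies $\mathcal L(\mu,\nu)$ with a subset of full Haar measure in the compact dual group $\widehat\Lambda$. With $\pi$ denoting Haar measure,
$$\int_{\mathcal L(\mu,\nu)}Q\,d\pi(Q)=\mu\otimes\nu .$$
If $\Lambda=\{1\}$, then $\mathcal L(\mu,\nu)=\{\mu\otimes\nu\}$. Otherwise all its members are dependent.

**(b)** Every test of level $\alpha$ on $\mathcal N$ has $\pi$-average power at most $\alpha$ on $\mathcal L(\mu,\nu)$. Any statistics satisfying Theorem 1(a) stay bounded $Q$-almost surely, for $\pi$-almost every $Q$. If $\Lambda$ is finite, the power at each $Q\in\mathcal L(\mu,\nu)$ is at most $|\Lambda|\alpha$.

**(c)** The null set in (b) cannot be removed. Given countably many phase-locked laws, each with infinite $\Lambda$, one can choose $M_n$ in Theorem 1 to diverge under these laws too.

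By Theorem 2(a), the class $\mathcal I\cup\mathcal D$ contains the whole class treated in [20]. On that class, Theorem 1 upgrades weak consistency to strong consistency, and fixed-sample validity to sequential validity.

The class is also strictly larger. For example, take
$$X_t=\cos(\theta t+\Theta)+\varepsilon_t,\qquad Y_t=\cos(\theta t+\Theta)+\varepsilon'_t .$$
Here $\theta/2\pi$ is irrational and $\Theta$ is uniform on $[0,2\pi)$. The pairs $(\varepsilon_t,\varepsilon_t')$ are bounded, centred, i.i.d. and independent of $\Theta$, with $E\varepsilon_0\varepsilon_0'\ne0$. Each process determines $\Theta$, so they share the eigenvalue $e^{i\theta}$. But $\varepsilon_0$ is a function of $X$ orthogonal to $\mathcal K$, and $E\varepsilon_0Y_0\ne0$. So this law is in $\mathcal D$.

**Corollary 3.** Let $A,B$ be subgroups of the circle. Consider the ergodic laws of binary pairs for which $X$ has all its eigenvalues in $A$, and $Y$ has all its eigenvalues in $B$. The following are equivalent:

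1. A strongly consistent independence test exists on this class.
2. A weakly consistent one exists.
3. $A\cap B=\{1\}$.

**Corollary 4.** Given finitely many jointly weakly mixing processes, their finest partition into mutually independent groups can be estimated with almost surely finitely many errors. The number of groups need not be known.

Ryabko's algorithm for ergodic processes [15] requires the number of groups. In contrast to Corollary 4, equality of two process laws cannot be tested consistently even for B-processes [17].

For the last result, let $X_t,Y_t\in[-1,1]$. These may be fixed bounded features of the data. Call a stationary law *$K$-concentrated*, where $K\ge1$, if
$$P(|H-EH|\ge u)\le2\exp\Big(-\frac{2u^2}{K\sum_i c_i^2}\Big)$$
for every function $H$ of finitely many observations that changes by at most $c_i$ when $(X_i,Y_i)$ changes. I.i.d. laws have $K=1$ by McDiarmid's inequality. Uniformly ergodic Markov chains have $K$ of the order of the mixing time [13].

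For $0\le\rho<1$, let $P_\rho$ be the i.i.d. law of pairs of uniform signs with $EX_tY_t=\rho$.

**Theorem 5 (sample size).** Let $0<\alpha\le1/8$.

**(a)** There is a sequential test $\tau$ of level $\alpha$ on $\mathcal N$, depending only on $\alpha$, with the following property. Let $P$ be $K$-concentrated, with $\rho=|\operatorname{Cov}(X_0,Y_0)|>0$ and $L=\#\{s:|\operatorname{Cov}(X_0,Y_s)|>\rho/2\}<\infty$. Then, with an absolute constant $C$,
$$E_P\tau\le C\left[\frac{L\log^2(2L)}{\alpha}+\frac K{\rho^2}\Big(\log\frac1\alpha+\log\log\frac{16K}{\rho^2}\Big)\right].$$

**(b)** Let $\tau$ be any sequential test with level $\alpha$ for all independent pairs of stationary processes. Under **every** stationary law $P$,
$$P(\tau\le n)\le4n\alpha\qquad\text{and}\qquad E_P\tau\ge\frac1{8\alpha}.$$
Also $E_{P_\rho}\tau\ge\rho^{-2}\log(1/\alpha)$ for $\rho>0$, and
$$\limsup_{\rho\downarrow0}\frac{\rho^2E_{P_\rho}\tau}{\log\log(1/\rho)}\ge\frac18 .$$

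At $P_\rho$ we have $K=L=1$, so each of the three terms in (a) is necessary, the last in the usual limsup sense. The two terms involving $\rho$ are the classical ones for an i.i.d. null. The price of allowing all stationary nulls is therefore the additive term $1/\alpha$. Running the sequential tests of Theorems 1 and 5 at level $\alpha/2$ each gives one test with both guarantees.

We do not claim that the dependence on $K$ and $L$ is optimal, or that the test of Theorem 1 is fast by itself.

### Method and credit

Our starting point is the idea of Rice and Shum [14], who follow Brillinger [2]. A cross-covariance operator is the mean of the tensor series $X_t\otimes Y_t$. Its estimate can therefore be tested in Hilbert–Schmidt norm, using the second-order structure of that series. Rice and Shum estimate this structure, which requires weak dependence.

We force it to be small instead. We replace the first tensor factor by the nearest sequence with uniformly small Fourier transform. The tensor mean then has a small second moment against every independent stationary $Y$. We evaluate it at times chosen from $X$ alone, so waiting costs nothing under the null. To decide how long to wait, we try all rational guesses for the energy of the Kronecker part of $X$.

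Several ingredients are borrowed. Lemma 7 is a form of Bourgain's uniform Wiener–Wintner theorem [1]. Estimation along data-chosen times appears in work of Morvai and Weiss [11]. The last step of Theorem 1(c) uses the adaptive threshold of [20], and Corollary 3 uses a category argument, as does [20]. The ergodic decomposition in Theorem 2(a) is classical [5], and we include a short proof. Theorem 5 uses the rank inequality of [7] and lower-bound arguments going back to Wald and to Farrell [4].

## 2. Proof of Theorem 1

We work on a countable amenable group $\Gamma$, written multiplicatively, with $(T^tx)_s=x_{st}$. Thus $T^sT^t=T^{st}$. For time series, read $st$ as $s+t$. All Hilbert spaces in this section are real.

By Lindenstrauss [10], there are finite sets $I_n\subset\Gamma$ with two properties:

- $|sI_n\triangle I_n|/|I_n|\to0$ for each $s$.
- For every ergodic action and every integrable $f$, the averages $\operatorname{Av}_{t\in I_n}f\circ T^t$ converge almost surely to $Ef$.

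Let $O_n$ be the set observed at time $n$, and let $D_d$ be increasing finite sets exhausting $\Gamma$. For time series take instead $I_n=O_n=\{1,\dots,n\}$ and $D_d=\{0,\dots,d-1\}$.

Let $m(n)$ be the largest $m\le n$ such that $D_mI_l\subset O_n$ for all $l\le m$, or $0$ if there is none. Then $m(n)$ increases to infinity.

### 2.1 Dependence as a cross-covariance

Fix refining sequences of finite partitions that generate the $\sigma$-fields of $\mathcal X$ and $\mathcal Y$. Let $F_d(x)$ be the standard basis vector, in a Euclidean space $\mathbb R^p$, that records the cells of the $d$-th partition containing $x_s$ for $s\in D_d$. Define $G_d(y)$ in the same way.

Write $F_d=a+b$, where $a$ is the coordinatewise projection onto $\mathcal K$. This projection is a conditional expectation, so $|a|\le1$ and $|b|\le2$. Suppressing $d$, put
$$\xi_t=F_d(T^tX),\qquad \eta_t=G_d(T^tY),\qquad a_t=a(T^tX),\qquad b_t=b(T^tX).$$
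Define the cross-covariance matrices
$$C_d=E[F_d(X)\otimes G_d(Y)]-EF_d(X)\otimes EG_d(Y),\qquad R_d=E[b(X)\otimes G_d(Y)].$$

**Lemma 6.** A law $P\in\mathcal E$ lies in $\mathcal I$ if and only if all $C_d$ vanish. It lies in $\mathcal L$ if and only if all $R_d$ vanish.

*Proof.* Necessity is clear. For sufficiency, functions of finitely many cell labels are dense in $L^2(\mu)$ and in $L^2(\nu)$. After a common shift, any two such functions $f,g$ are linear combinations of the coordinates of some $F_d$ and $G_d$. The law $P$ is shift invariant, and the projection onto $\mathcal K$ commutes with shifts. So the vanishing of all $C_d$ gives $\operatorname{Cov}(f(X),g(Y))=0$ for all $f,g$, and the vanishing of all $R_d$ gives (1). ∎

### 2.2 A norm that controls every stationary partner

A *stationary family* is a family $(h_t)_{t\in\Gamma}$ of unit vectors in a Hilbert space with $\langle h_{su},h_{tu}\rangle=\langle h_s,h_t\rangle$ for all $s,t,u$. For $w=(w_t)_{t\in I_n}$ with $w_t\in\mathbb R^p$, set
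$$\|w\|_n^2=\operatorname{Av}_{t\in I_n}|w_t|^2,\qquad \|w\|_{*,n}=\sup_h\big\|\operatorname{Av}_{t\in I_n}w_t\otimes h_t\big\|,$$
where the supremum is over all stationary families. Then $\|\cdot\|_{*,n}$ is a seminorm bounded by $\|\cdot\|_n$. We write $\langle\cdot,\cdot\rangle_n$ for the inner product of $\|\cdot\|_n$. For time series, Herglotz's theorem gives the explicit form
$$\|w\|_{*,n}=\max_\theta\Big|\frac1n\sum_{t=1}^ne^{it\theta}w_t\Big|.$$

If $Y$ is stationary, the $\eta_t$ form a stationary family in vector-valued $L^2(\nu)$. Hence, for every deterministic $w$,
$$E\big\|\operatorname{Av}_{t\in I_n}w_t\otimes\eta_t\big\|^2\le\|w\|_{*,n}^2.\tag{2}$$

**Lemma 7.** If $\mu$ is ergodic, then $\|(b_t)\|_{*,n}\to0$ almost surely.

*Proof.* Fix a finite set $J\subset\Gamma$ and a stationary family $h$. Put $u_t=b_t\otimes h_t$. The vectors $\operatorname{Av}_{t\in I_n}u_t$ and $\operatorname{Av}_{t\in I_n}\operatorname{Av}_{s\in J}u_{st}$ differ in norm by at most $2\max_{s\in J}|sI_n\triangle I_n|/|I_n|$. By Jensen's inequality and stationarity of $h$, the squared norm of the second vector is at most
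$$\operatorname{Av}_{s,s'\in J}\ \langle h_s,h_{s'}\rangle\operatorname{Av}_{t\in I_n}\langle b_{st},b_{s't}\rangle\ \le\ \operatorname{Av}_{s,s'\in J}\big|\operatorname{Av}_{t\in I_n}\langle b_{st},b_{s't}\rangle\big|.$$
These bounds do not involve $h$. The ergodic theorem therefore gives, almost surely,
$$\limsup_n\|(b_t)\|_{*,n}^2\le\operatorname{Av}_{s,s'\in J}|E\langle b_s,b_{s'}\rangle|.\tag{3}$$

Now take $J=I_l$, and let $\beta$ be one coordinate of $b$. Then
$$\operatorname{Av}_{s,s'\in I_l}\langle\beta\circ T^s,\beta\circ T^{s'}\rangle_{L^2(\mu)}^2=\big\|\operatorname{Av}_{s\in I_l}(\beta\circ T^s)\otimes(\beta\circ T^s)\big\|_{L^2(\mu\otimes\mu)}^2 .$$
By the mean ergodic theorem, this tends to $\|H\|^2$ as $l\to\infty$, where $H$ is the projection of $\beta\otimes\beta$ onto the invariant functions.

The kernel $H$ is symmetric and invariant. It defines a self-adjoint Hilbert–Schmidt operator that commutes with the shifts. The eigenspaces of this operator for nonzero eigenvalues are finite-dimensional and invariant, so they lie in $\mathcal K$. Since $\beta\perp\mathcal K$, we get $\|H\|^2=\langle H,\beta\otimes\beta\rangle=0$.

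By Cauchy–Schwarz and summation over the coordinates, the right side of (3) tends to zero as $l\to\infty$. ∎

The next lemma says that a sequence with small $*$-norm can approximate $\xi$ only by approximating $b$. Put $\kappa=E|a|^2$.

**Lemma 8.** Let $\mu$ be ergodic. Almost surely, the following holds simultaneously for all sequences $n_k\to\infty$ and all $w^k$ with $\|w^k\|_{n_k}\le1$ and $\|w^k\|_{*,n_k}\to0$:
$$\|\xi-w^k\|_{n_k}^2=\kappa+\|b-w^k\|_{n_k}^2+o(1).$$

*Proof.* Put $v^k=b-w^k$. Then $\|v^k\|_{n_k}\le3$, and $\|v^k\|_{*,n_k}\to0$ by Lemma 7. We have $\xi-w^k=a+v^k$ and $\|a\|_n^2\to\kappa$. So it suffices to prove that $\langle a,v^k\rangle_{n_k}\to0$.

Fix an integer $l\ge1$. By the definition of $\mathcal K$, we can choose $a'=Be$ with $E|a-a'|^2\le l^{-2}$. Here $B$ is a matrix, and $e=(e_1,\dots,e_r)^\top$ is an orthonormal basis of a finite-dimensional invariant subspace.

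Almost surely $e(T^tX)=U(t)e(X)$ for all $t$, where $U$ is an orthogonal matrix representation of $\Gamma$. The matrices $h_t=U(t)/\sqrt r$ form a stationary family for the Hilbert–Schmidt inner product. The quantity
$$\langle a',v^k\rangle_{n_k}=\operatorname{Av}_{t\in I_{n_k}}\langle BU(t)e(X),v^k_t\rangle$$
is a linear functional of $\operatorname{Av}_{t\in I_{n_k}}v^k_t\otimes h_t$, and the functional does not depend on $k$. Hence it tends to zero.

By the ergodic theorem, $\limsup_n\|a-a'\|_n\le1/l$. Thus $\limsup_k|\langle a,v^k\rangle_{n_k}|\le3/l$. Now let $l\to\infty$. We have discarded countably many null sets, and none of them depends on $(n_k)$ or $(w^k)$. ∎

### 2.3 The statistic

For $d,k,n\ge1$, let $W^{d,k,n}$ be the point nearest to $(\xi_t)_{t\in I_n}$, in the norm $\|\cdot\|_n$, in the closed convex set
$$\{w:\|w\|_{*,n}\le2^{-k}\}.$$
The nearest-point map is 1-Lipschitz and fixes $0$. Hence $\|W^{d,k,n}\|_n\le1$.

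Enumerate all pairs $(d,q)$, with $d\ge1$ an integer and $q>0$ rational, as $(d_j,q_j)_{j\ge1}$ with $d_j\le j$. Using the features of order $d=d_j$, define
$$N_{jk}=\inf\{n\ge k:\ \|\xi-W^{d,k,n}\|_n^2<q_j\},$$
$$Z_{jk}=\big\|\operatorname{Av}_{t\in I_N}W^{d,k,N}_t\otimes\eta_t\big\|\qquad\text{at }N=N_{jk}.$$
Put $Z_{jk}=0$ if $N_{jk}=\infty$. Finally, set
$$M_n=\sum_{j\le m(n)}2^{-j}\sum_{k:\,N_{jk}\le m(n)}Z_{jk}.$$

This sum is finite because $N_{jk}\ge k$. It depends on finitely many cell labels of the observations in $O_n$, so it is measurable. It increases to $M_\infty=\sum_{j,k}2^{-j}Z_{jk}$.

**Proof of (a).** The times $N_{jk}$ and the weights $W$ depend only on $X$. Under $P\in\mathcal N$, conditioning on $X$ fixes them and leaves the law of $Y$ unchanged. So (2) gives $E[Z_{jk}^2\mid X]\le4^{-k}$. Therefore $EZ_{jk}\le2^{-k}$, and $EM_\infty\le1$.

**Proof of (b).** Let $P\in\mathcal D$. By Lemma 6, $R_d\ne0$ for some $d$. Choose $j$ with $d_j=d$ and
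$$\kappa<q_j<\kappa+\tfrac14\|R_d\|^2 .$$
The rest of the argument holds almost surely.

Fix $k$. By Lemma 7, $\|b\|_{*,n}\le2^{-k}$ for all large $n$. For those $n$, the sequence $b$ competes in the definition of $W^{d,k,n}$, so
$$\|\xi-W^{d,k,n}\|_n^2\le\|\xi-b\|_n^2=\|a\|_n^2\longrightarrow\kappa<q_j .$$
Thus $n_k:=N_{jk}$ is finite for every $k$, and $n_k\ge k$.

Apply Lemma 8 to $w^k=W^{d,k,n_k}$. Since $\|\xi-w^k\|_{n_k}^2<q_j$, we get
$$\limsup_k\|b-w^k\|_{n_k}^2\le q_j-\kappa<\tfrac14\|R_d\|^2 .$$
Because $|\eta_t|=1$,
$$Z_{jk}\ge\big\|\operatorname{Av}_{t\in I_{n_k}}b_t\otimes\eta_t\big\|-\|b-w^k\|_{n_k}.$$
By the ergodic theorem for the tensor series $b_t\otimes\eta_t$, the first term tends to $\|R_d\|$. Hence $\liminf_kZ_{jk}\ge\|R_d\|/2>0$, and $M_\infty=\infty$.

**Proof of (c).** Let $\widehat C_{d,m}$ be the empirical version of $C_d$, with all averages taken over $I_m$. Define
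$$\Delta_n=\sum_{d\le m(n)}2^{-d}\|\widehat C_{d,m(n)}\|,\qquad \varphi_n=\mathbf 1\{M_n\ge1/\alpha\ \text{ and }\ M_n\Delta_n\ge1\}.$$
We have $\|\widehat C_{d,m}\|\le2$. So under each $P\in\mathcal E$, the ergodic theorem gives $\Delta_n\to\Delta:=\sum_d2^{-d}\|C_d\|$ almost surely.

On $\mathcal I$ we have $\Delta=0$ and $M_\infty<\infty$, so eventually $\varphi_n=0$. On $\mathcal D$ we have $\Delta>0$ and $M_\infty=\infty$, so eventually $\varphi_n=1$. On $\mathcal N$, any rejection implies $M_\infty\ge1/\alpha$, which has probability at most $\alpha$. ∎

## 3. Sharpness and consequences

From now on $\Gamma=\mathbb Z$.

### Proof of Theorem 2

**(a)** Let $\mu\otimes\nu=\int Q\,d\pi(Q)$ be the ergodic decomposition. We will show that this $\pi$ is Haar measure.

Since $\mu$ and $\nu$ are ergodic, almost every $Q$ has marginals $\mu,\nu$. By Theorem 1(a), $E_QM_\infty<\infty$ for almost every $Q$. By Theorem 1(b), $\pi$ is therefore carried by a Borel subset of $\mathcal L(\mu,\nu)$.

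Eigenvalues of an ergodic system are simple, and eigenfunctions have constant modulus. Choose eigenfunctions $e_\lambda$ of $\mu$ and $e'_\lambda$ of $\nu$, all of modulus one. Let $Q\in\mathcal L(\mu,\nu)$.

- If $\lambda\in\Lambda$, then $e_\lambda(X)\overline{e'_\lambda(Y)}$ is invariant. It is $Q$-almost surely a constant $c_Q(\lambda)$ of modulus one.
- If $\lambda$ is an eigenvalue of $\mu$ outside $\Lambda$, then $E_Q[e_\lambda(X)\mid Y]$ solves the eigenvalue equation for $\nu$. It therefore vanishes.

Together with (1), this gives
$$E_Q[f(X)\mid Y]=\sum_{\lambda\in\Lambda}c_Q(\lambda)\langle f,e_\lambda\rangle\,e'_\lambda(Y)\qquad(f\in L^2(\mu)).\tag{4}$$
So $c_Q$ determines $Q$. By (4), $Q$ is a product law exactly when $\Lambda=\{1\}$. Formula (4) also shows that phase locking is symmetric in $X$ and $Y$.

Fix $Q_0\in\mathcal L(\mu,\nu)$, and define the relative phase $\chi_Q=c_Q/c_{Q_0}$. The product $e_\lambda e_{\lambda'}$ is a constant multiple of $e_{\lambda\lambda'}$, and the same holds for $e'$. These constants do not depend on $Q$. Hence $\chi_Q$ is a character of $\Lambda$.

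For $\lambda\ne1$,
$$\int c_Q(\lambda)\,d\pi(Q)=E_\mu e_\lambda\cdot\overline{E_\nu e'_\lambda}=0 .$$
So all nontrivial Fourier coefficients of the law of $\chi_Q$ vanish, and this law is Haar measure. An injective Borel map between standard Borel spaces has Borel image and Borel inverse. This gives the stated identification.

**(b)** Integrate the rejection probability, or $E_QM_\infty$, against $\pi$. If $\Lambda$ is finite, each $Q\in\mathcal L(\mu,\nu)$ has mass $1/|\Lambda|$, so $Q\le|\Lambda|\,\mu\otimes\nu$.

**(c)** Let $Q$ be phase-locked with $\Lambda$ infinite. Replacing $Y$ by $T^sY$ multiplies $c_Q(\lambda)$ by $\lambda^{-s}$. So the law of $(X,T^sY)$ differs from $Q$ for every $s\ne0$.

Fix $k$. For $d$ large enough, the matrices $H_s=E_Q[\xi_0\otimes\eta_s]$ satisfy
$$2\delta:=\min_{1\le s\le2^k}\|H_s-H_0\|>0 .$$
By the ergodic theorem, we can choose $n$ so that the event
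$$A_k=\Big\{\Big\|\frac1n\sum_{t=1}^n\xi_t\otimes\eta_{t+s}-H_s\Big\|<\delta\ \text{ for all }0\le s\le2^k\Big\}$$
has $Q(A_k)\ge1-2^{-k}$.

For $1\le s\le2^k$, the points $(x,y)$ and $(x,T^sy)$ cannot both lie in $A_k$. Otherwise the lag-$s$ average would be at distance less than $\delta$ from both $H_s$ and $H_0$. So the events $\{(X,T^sY)\in A_k\}$, $0\le s\le2^k$, are disjoint. Under any $P\in\mathcal N$ they have equal probability, and hence $P(A_k)\le2^{-k}$.

Thus $\sum_k\mathbf 1_{A_k}$ has mean at most $1$ on $\mathcal N$. It is infinite $Q$-almost surely, by Borel–Cantelli. Take a convex combination, with positive weights, of $M_\infty$ and these sums for the given laws. Counting each term once its data have been observed gives the required statistics. ∎

We next use a classical fact. On a finite alphabet, the weakly mixing laws form a dense $G_\delta$ set $\mathcal W$ in the compact metrizable space of stationary laws [3, 12].

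In particular, on finite alphabets a test with level $\alpha$ on $\mathcal I$ has level $\alpha$ on all products of stationary laws. This is because the probability of rejecting at, or by, time $n$ is continuous in the law. So for finite alphabets the power bounds in Theorem 2(b) persist if validity is required only on $\mathcal I$.

### Proof of Corollary 3

If $A\cap B=\{1\}$, the class lies in $\mathcal I\cup\mathcal D$ by Theorem 2(a), and Theorem 1(c) applies. Strong consistency implies weak consistency.

It remains to rule out a weakly consistent test $(\varphi_n)$ when there is some $\lambda\in A\cap B$ with $\lambda\ne1$. For $\mu,\nu\in\mathcal W$, the product $\mu\otimes\nu$ is an independent law in the class. So the closed sets
$$\{(\mu,\nu):E_{\mu\otimes\nu}\varphi_n\le1/2\ \text{ for all }n\ge N\},\qquad N\ge1,$$
cover $\mathcal W\times\mathcal W$. By Baire's theorem and the density of $\mathcal W$, one of them contains a product $\mathcal U\times\mathcal V$ of nonempty open sets of stationary laws.

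Choose $X^0$ with law in $\mathcal U\cap\mathcal W$ and with $p=EX^0_0>0$. Independently, let $\zeta$ be Haar distributed on the closed group generated by $\lambda$, and let $V_t$ be i.i.d. uniform on $[0,1]$. Put
$$X_t=X_t^0\,\mathbf 1\{V_t>\varepsilon(1+\operatorname{Re}\lambda^t\zeta)/2\}.$$
For small $\varepsilon>0$, the law $\mu$ of $X$ lies in $\mathcal U$.

This process is a factor of the product of a weakly mixing system and the ergodic rotation by $\lambda$. So it is ergodic, and its eigenvalues are powers of $\lambda$. Since $E\zeta=0$ and $E\zeta^2\in\{0,1\}$,
$$E[X_0\zeta]=-\tfrac14p\varepsilon(1+E\zeta^2)\ne0 .$$
Thus $E[\zeta\mid X]$ is a nonzero eigenfunction with eigenvalue $\lambda$. Construct $\nu\in\mathcal V$ in the same way.

By Theorem 2(a), $\mu\otimes\nu$ is a mixture of dependent laws in the class. Dominated convergence gives $E_{\mu\otimes\nu}\varphi_n\to1$. This contradicts $(\mu,\nu)\in\mathcal U\times\mathcal V$. ∎

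### Proof of Corollary 4

Say that a set $S$ of indices *splits* if the processes indexed by $S$ are jointly independent of the others. If $S$ and $S'$ both split, the four blocks they generate are mutually independent. So the splitting sets form an algebra, and its atoms are the required partition.

Factors of a weakly mixing system are weakly mixing, so every bipartition has $\Lambda=\{1\}$. Apply Theorem 1(c) to each of the finitely many bipartitions, and output the atoms generated by the accepted sets. Almost surely, all the decisions are eventually correct. ∎

## 4. Proof of Theorem 5

### Upper bound

For $m\ge1$ and $s\in\mathbb Z$, let $V_m(s)$ be the absolute value of the empirical covariance of the pairs $(X_t,Y_{t+s})$, $m<t\le2m$, with divisor $m$. The rank
$$S_m=\#\{s:|s|\le m,\ V_m(s)\ge V_m(0)\}$$
depends only on the first $3m$ observations.

Under $\mathcal N$ the sequence $(V_m(s))_s$ is stationary, and Harris's inequality [7] holds:
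$$P(S_m\le r)\le\frac r{m+1}.\tag{5}$$
To see this, call $s$ *high* if at most $r$ shifts within distance $m$ of $s$ have value at least $V_m(s)$. Among $m+1$ consecutive shifts at most $r$ are high, as one sees by considering the high shift with the smallest value. Taking expectations gives (5).

Define
$$m_k=2^k\lceil1/\alpha\rceil,\qquad \alpha_k=\frac\alpha{k(k+1)},\qquad \tau=\inf\{3m_k:k\ge1,\ S_{m_k}\le\alpha_km_k\}.$$
By (5), the level is at most $\sum_k\alpha_k=\alpha$.

Now let $P$ be as in (a), and put $B=1152K/\rho^2$. Each empirical covariance is formed from three averages. Each average has bounded differences with $\sum c_i^2\le16/m$.

Call a lag $s$ *bad* if one of its three averages differs from its mean by at least $\rho/12$. This has probability at most $\delta_m=6e^{-m/B}$. If $s$ is not bad, then $V_m(s)$ differs from $|\operatorname{Cov}(X_0,Y_s)|$ by less than $\rho/4$. So if lag $0$ is not bad,
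$$S_m\le L+\#\{\text{bad lags }s\text{ with }|s|\le m\}.$$

Suppose that
$$2^k\ge2Lk(k+1).\tag{6}$$
Then $\alpha_km_k\ge2L$. The expected number of bad lags is at most $3m_k\delta_{m_k}$, so Markov's inequality gives
$$P(\tau>3m_k)\le\delta_{m_k}+\frac{6\delta_{m_k}}{\alpha_k}\le\frac{42k(k+1)}\alpha\,e^{-m_k/B}.\tag{7}$$

Let $k_0$ be the least $k$ that satisfies both (6) and
$$m_k\ge B\log\big(42k(k+1)/\alpha\big).\tag{8}$$
Condition (6) forces $k_0\ge7$, and it continues to hold for all $k\ge k_0$. Put $z=42k_0(k_0+1)/\alpha\ge84$. By (7) and (8),
$$P(\tau>3m_{k_0+j})\le(1+j)^2z^{1-2^j}\qquad(j\ge0).$$
It follows that
$$E_P\tau\le3m_{k_0}\Big(1+\sum_{j\ge0}2^{j+1}(1+j)^2\,84^{1-2^j}\Big)\le Cm_{k_0}.$$

At $k=k_0-1$, either (6) or (8) fails.

- If (6) fails, then $2^k\le CL\log^2(2L)$. So $m_{k_0}\le CL\log^2(2L)/\alpha$.
- If (8) fails, multiply the reversed inequality by $\alpha$ to get $2^k\le B\big(1+\log(42k(k+1))\big)$. Thus $k\le C\log B$. The failure of (8) then gives $m_{k_0}\le CB\big(\log(1/\alpha)+\log\log B\big)$.

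This proves (a).

### Lower bounds

Let $\psi$ be the indicator of $\{\tau\le n\}$, viewed as a function of $n$ observations. Fix any two words $x,y$ of length $2n$. Extend each periodically, and shift them by independent uniform phases. The resulting processes are stationary and independent. Keeping only $n+1$ of the $(2n)^2$ pairs of phases gives
$$\alpha\ge\frac1{4n^2}\sum_{i=0}^n\psi\big((x_{i+t},y_{i+t})_{t=1}^n\big).$$

This holds for all words. Average it over $(x,y)$ drawn from a stationary law $P$. The result is $(n+1)P(\tau\le n)\le4n^2\alpha$, so $P(\tau\le n)\le4n\alpha$. Consequently
$$E_P\tau\ge\sum_{n\ge0}(1-4n\alpha)_+\ge\frac1{8\alpha}.$$

For the other two bounds we use the null law $P_0$. The one-step likelihood ratio of $P_\rho$ to $P_0$ is $1+\rho X_tY_t$. Its second moment under $P_0$ is $1+\rho^2$. So the one-step Kullback–Leibler divergence is at most $\rho^2$.

Let $\ell_n$ be the log-likelihood ratio. If $E_{P_\rho}\tau<\infty$, Jensen's inequality and Wald's identity give
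$$\alpha\ge P_0(\tau<\infty)=E_{P_\rho}e^{-\ell_\tau}\ge\exp(-\rho^2E_{P_\rho}\tau).$$
Hence $E_{P_\rho}\tau\ge\rho^{-2}\log(1/\alpha)$.

Finally, for any event $A$ determined by $n$ observations, Cauchy–Schwarz gives
$$P_\rho(A)^2\le e^{n\rho^2}P_0(A).\tag{9}$$
Suppose that $E_{P_\rho}\tau\le\frac18\rho^{-2}\log\log(1/\rho)$ for all small $\rho$. For large $j$, put
$$\rho_j=e^{-j^2},\qquad u_j=\tfrac12\rho_j^{-2},\qquad v_j=\rho_j^{-2}\log j .$$
Markov's inequality gives $P_{\rho_j}(\tau>v_j)\le1/4$. By (9), $P_{\rho_j}(\tau\le u_j)\le(e^{1/2}\alpha)^{1/2}\le1/2$. So $P_{\rho_j}(u_j<\tau\le v_j)\ge1/4$. Applying (9) again,
$$P_0(u_j<\tau\le v_j)\ge\frac1{16j}.$$
The intervals $(u_j,v_j]$ are disjoint for large $j$, but these lower bounds have infinite sum. This contradiction proves (b). ∎
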